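# Deterministic Sparse Nonnegative Convolution in Almost FFT Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $A,B$ be nonnegative integer vectors of length $n$ whose convolution $A\star B$ has $t$ nonzero entries, each at most $\Delta$. Randomized algorithms compute $A\star B$ in time $O(t\log t)$. The fastest known deterministic algorithm, due to Bringmann, Fischer and Nakos (SODA '22), takes time $O(t\log^5(n\Delta)\operatorname{polyloglog}(n\Delta))$.

We give a deterministic algorithm with running time $O(t\log(n\Delta)(\log\log(n\Delta))^2)$. When $n$ and $\Delta$ are polynomial in $t$, this is within a factor $(\log\log t)^2$ of the randomized bound. The algorithm combines additive hashing into a circle, a fast derandomization of multiplicative hashing, and an amortized search for the support.

## 1 Introduction

The *convolution* $A\star B$ of two length-$n$ integer vectors has entries $(A\star B)_z=\sum_{x+y=z}A_xB_y$, and the Fast Fourier Transform (FFT) computes it in time $O(n\log n)$. Algorithms for Subset Sum, Knapsack and pattern matching often convolve vectors that are nonnegative and mostly zero. The basic example is the computation of a sumset $X+Y$. In this setting the running time should be governed by the number $t$ of nonzero output entries.

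**Randomized Algorithms for Sparse Convolution.** Cole and Hariharan [CH02] solved the nonnegative problem in Las Vegas time $O(t\log^2 n)$. Bringmann, Fischer and Nakos obtained Monte Carlo time $O(t\log t+\operatorname{polylog}(n\Delta))$ [BFN21] and Las Vegas time $O(t\log t\log\log t)$ [BFN22]. Jin and Xu [JX24] reached Las Vegas time $O(t\log t)$ with high probability, and Vaughn [Vau26] found a simpler algorithm with the same expected time. For signed vectors, near-linear Monte Carlo algorithms are known [Nak20].

**Deterministic Algorithms for Sparse Convolution.** Early algorithms needed quadratic preprocessing [AKP07]. Chan and Lewenstein [CL15] achieved time $t\cdot 2^{O(\sqrt{\log t\log\log n})}$ given a small superset of the support, and Bringmann and Nakos [BN21] showed how to compute such a superset. The main theorem of [BFN22] gives time $O(t\log^5(n\Delta)\operatorname{polyloglog}(n\Delta))$. It remains the reference in recent work [JX24, Vau26, JM26], and we know of no improvement. Four logarithmic factors thus separate it from the randomized algorithms, which leads to the question:

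> *How close to the running time of the FFT can a deterministic output-sensitive algorithm get?*

### 1.1 Our Results

We remove all four factors.

**Theorem 1 (Deterministic).** *Let $A,B\in\mathbb N^n$, $t=\|A\star B\|_0$ and $\Delta=\|A\star B\|_\infty$. Then $A\star B$ can be computed deterministically in time*
$$O\big(t\log(n\Delta)\,(\log\log(n\Delta))^2\big).$$

The algorithm is uniform and is not told $t$. In particular, the sumset of $X,Y\subseteq\{0,\dots,n-1\}$ can be computed in deterministic time $O(|X+Y|\log n\,(\log\log n)^2)$. This answers the question in [BFN22] of whether the number of logarithmic factors can be reduced.

Nonnegativity is needed only to locate the support.

**Theorem 2 (Known Support).** *Let $A,B\in\mathbb Z^n$ have entries of absolute value at most $\Delta$. Given a set $T\supseteq\operatorname{supp}(A\star B)$, one can compute $A\star B$ deterministically in time $O(s\log(n\Delta)(\log\log(n\Delta))^2)$, where $s=\|A\|_0+\|B\|_0+|T|$.*

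The corresponding bound in [BFN22] has four logarithmic factors.

### 1.2 Technical Overview

Write $L=\Theta(\log(n\Delta))$. The algorithm has three parts.

**Part 1: Set Queries with Subtraction.** Suppose that $A\star B$ is known except on a candidate set $T$, which may be much smaller than $t$. We want to subtract the known part and recover the rest with an FFT of length about $|T|$. Linear hashing has the right collision probability for this, but it is only almost additive. A known entry is split between buckets in unknown proportions, so it cannot be subtracted. This difficulty is discussed in [BFN21, JX24].

We therefore do not round the hash values. The map $x\mapsto ax/M \bmod 1$ into the circle is exactly additive. We cut the circle into cells and describe each cell by $O(L)$ moments. A polynomial filter then extracts one entry: it vanishes at the nearby candidates and is exponentially small farther away. Each cell serves about $L/\log L$ candidates, so the FFT has length only $O(|T|\log L+L)$.

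**Part 2: Finding a Good Multiplier.** We need a multiplier $a$ that separates most of $T$ at scale $\Theta(1/|T|)$. We fix its bits one at a time by conditional expectations. We only approximate these expectations, and absorb the error by shrinking the collision radius slightly at each step. The approximation is a sum over a few tries and costs $O(|T|\log L)$ per bit.

**Part 3: Recursively Computing the Support.** The scaling trick of [BN21] computes the support modulo $2,4,8,\dots$ and examines $O(tL)$ residue classes in total. However, the binary tree of nonempty classes branches only $t-1$ times. We test whether a class branches within a whole interval of levels. If it does not, we subtract it throughout that interval. Recursing on the two halves of the interval examines only $O(t\log L)$ classes.

**Comparison to Earlier Techniques.** Local expansions of off-grid points come from nonuniform FFTs [DR93, AD96]. Filtering, and subtracting recovered entries from buckets, are standard in sparse Fourier transforms [HIKP12]. We compute moments by the rational-function method for transposed Vandermonde matrices (see [KL88]). The hash family is that of [DHKP97]. Raman [Ram96] derandomized it bit by bit in time quadratic in $|T|$, and Ružić [Ruž09] gave near-linear constructions of related functions with polynomial range. Our branching test is a root-of-unity version of the 1-sparsity test of [BFN22]; see also [CH02].

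### 1.3 Discussion and Open Problems

The ideal result is deterministic time $O(t\log t)$ for all $n$ and $\Delta$. Theorem 1 falls short of it in two ways.

1. Can the factor $(\log L)^2$ be removed? It arises twice. We make $O(L)$ queries, each of which reads the input at cost $O(\log^2L)$ per entry. We also examine $O(t\log L)$ candidates at cost $O(L\log L)$ each.
2. Can $\log(n\Delta)$ be replaced by $\log t$ when $n\Delta$ is superpolynomial in $t$?

The signed case without a known support also remains open. We regard $t\log t$ as a benchmark and claim no lower bound. Indeed, a recent preprint reports an $o(n\log n)$ Fourier transform in a model with exact complex arithmetic [OAI26].

## 2 Preliminaries

**Notation.** Let $[n]=\{0,\dots,n-1\}$ and $e(x)=\exp(2\pi \mathrm i x)$. Logarithms are binary. We write $\star_M$ for cyclic convolution of length $M$, and $\langle x\rangle$ for the distance from $x$ to the nearest integer. Vectors are given by their nonzero entries, and we assume $A,B\ne0$. Throughout, $L$ is the smallest power of two with
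$$L\ge256\qquad\text{and}\qquad 2^L\ge\max\{2n,\ \|A\|_1\|B\|_1\}.$$
In both theorems $L=O(\log(n\Delta))$. For Theorem 1 this holds because $\|A\|_1\|B\|_1=\|A\star B\|_1\le2n\Delta$. In that theorem we also have $\|A\|_0,\|B\|_0\le t$.

**Machine Model.** As in [BFN22], we use a Word RAM in which indices and entries occupy $O(1)$ words. Operations on $O(L)$-bit integers therefore take constant time. We use the following standard facts.

- Integer vectors of length $N\le2^{O(L)}$ with $O(L)$-bit entries can be convolved exactly in time $O(N\log N)$. For $N$ a power of two, the same time suffices for a discrete Fourier transform to $O(L)$ bits of precision [Knu97, §4.3.3].
- The most significant set bit of a word can be found in constant time [FW93].
- Any $b$ words can be sorted deterministically in time $O(b\log\log b)$ [Han04].
- Strings of $O(L)$ bits can be reversed or interleaved in time $O(\log L)$ with shifts and masks.

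**Fixed-Point Arithmetic.** We say that a quantity is computed *accurately* if, for any prescribed constant $\alpha$, we can achieve absolute error $2^{-\alpha L}$ by carrying $O_\alpha(L)$ bits. Accuracy is preserved by any computation that amplifies errors by at most $2^{O(L)}$. We compose only a constant number of such computations before rounding to exact integers.

At the start we compute $e(2^{-k})$ accurately for all $k\le O(L)$. This takes time $O(L\log L)$ using half-angle formulas and Newton's method for square roots. To *tabulate* $x\in[2^L]$ means to compute $e(x/2^k)$ accurately for all $k\le L$. This takes time $O(L)$: obtain $e(x/2^L)$ from the binary expansion of $x$, and square repeatedly.

The *norm* of a polynomial is the sum of the absolute values of its coefficients. It is submultiplicative.

**Lemma 3 (Products).** *Consider $k=O(L)$ accurately given polynomials of constant degree, in $\mathbb C[\xi]$ or in $\mathbb C[\xi,\eta]/(\eta^2)$. Suppose that their norms are bounded by $\nu_1,\dots,\nu_k\ge1$ with $\prod_i\nu_i\le2^{O(L)}$. Then their product can be computed accurately in time $O(k\log^2L)$. If all factors are equal and $k$ is a power of two, time $O(k\log L)$ suffices.*

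*Proof.* Multiply along a balanced binary tree, using exact integer convolutions and rounding at each node. For equal factors, compute only one node per level. This gives the time bounds.

Measure the error at a node in norm, relative to the product of the $\nu_i$ below it. Let $\varepsilon_0$ bound the norm of every input error and every rounding error. If both children have relative error at most $\varepsilon\in[\varepsilon_0,1]$, then their parent has relative error at most $2\varepsilon+\varepsilon^2+\varepsilon_0\le4\varepsilon$. Hence the absolute error at the root is $O(k^2)\,2^{O(L)}\varepsilon_0$. ∎

**Lemma 4 (Moments).** *Let $k\le L$ and $D=O(L)$. Given points $\delta_1,\dots,\delta_k\in[0,1]$ and complex weights with $|w_i|\le2^L$, the moments $\mu_r=\sum_iw_i\delta_i^r$ for $0\le r\le D$ can be computed accurately in time $O(k\log^2L+L\log L)$.*

*Proof.* Rescale so that $|w_i|\le1$. By Lemma 3, compute
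$$\prod_i(1-\delta_i\xi+w_i\eta)\equiv Q(\xi)+P(\xi)\eta\pmod{\eta^2}.$$
For $|\xi|=1/2$ we have $|Q(\xi)|\ge2^{-L}$ and
$$f(\xi):=\frac{P(\xi)}{Q(\xi)}=\sum_i\frac{w_i}{1-\delta_i\xi}=\sum_{r\ge0}\mu_r\xi^r.$$
Choose a power of two $H=O(L)$ with $H>\max\{D,L\}$. Two FFTs and $H$ divisions evaluate $f$ at the points $e(h/H)/2$, $h\in[H]$. An inverse FFT then gives
$$\frac{2^r}{H}\sum_{h\in[H]}e(-hr/H)\,f\big(e(h/H)/2\big)=\sum_{\ell\ge0}\mu_{r+\ell H}\,2^{-\ell H}.$$
All moments have absolute value at most $L$, so this is within $2L\cdot2^{-H}$ of $\mu_r$. These steps take time $O(L\log L)$ and amplify errors by $2^{O(L+D)}$. Taking $H/L$ to be a large enough constant proves the claim. ∎

## 3 Deterministic Algorithm

### 3.1 The Key Step: Set Queries with Subtraction

We use the following lemma, which is proved in Section 3.2.

**Lemma 5 (Finding a Multiplier).** *Let $M\le2^L$ and $4\le m\le2^{2L}$ be powers of two, and let $T\subseteq[M]$ have size $b\ge1$. In deterministic time $O(bL\log L)$ one can find an integer $a$ such that at most $8b^2/m$ ordered pairs of distinct $z,z'\in T$ satisfy $\langle a(z-z')/M\rangle<1/m$.*

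A *list* is a collection of pairs (index, value), with indices in $[2^L]$ and accurately given complex values. It represents the vector in $\mathbb C^M$ obtained by reducing the indices modulo $M$ and adding the values with equal indices.

**Lemma 6 (Partial Set Query).** *Let $M\le2^L$ be a power of two. Let $U,V,W$ be lists with $s$ entries in total, such that the absolute values in each list sum to at most $2^L$. Let $T\subseteq[M]$ be a nonempty set containing the support of*
$$R=U\star_MV-W.$$
*In deterministic time $O(s\log^2L+|T|L\log L)$ one can compute a set $T^\circ\subseteq T$ with $|T\setminus T^\circ|\le|T|/8$, together with $R_z$ up to error $2^{-5L}$ for every $z\in T^\circ$. The set $T^\circ$ depends only on $T$ and $M$.*

*Proof.* Let $b=|T|$. Let $\kappa$ be the power of two with $L/\log L\le\kappa<2L/\log L$. Since $L\ge256$,
$$4\kappa\le L\qquad\text{and}\qquad(4\kappa)^{4\kappa}\le2^{8L}.\tag{1}$$
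Let $m$ be the smallest power of two that is at least $\max\{128b,8\kappa\}$, and put $q=m/\kappa\ge8$. Obtain $a$ from Lemma 5 and define the homomorphism
$$\theta:\mathbb Z/M\mathbb Z\to\mathbb R/q\mathbb Z,\qquad\theta(x)=qax/M.$$
Write $\theta(x)=c(x)+\delta(x)$ with *cell* $c(x)\in[q]$ and *offset* $\delta(x)\in[0,1)$. The *distance* between two indices is the distance between their images on the circle $\mathbb R/q\mathbb Z$.

*Step 1: The set $T^\circ$.* Call $z\in T$ *crowded* if another element of $T$ is at distance less than $1/\kappa$, and *isolated* otherwise. By Lemma 5, at most $8b^2/m\le b/16$ elements are crowded. The *neighbors* of $z$ are the other elements of $T$ at distance less than $1$. An open arc of length $2$ contains at most $2\kappa$ isolated elements, so every element has at most $2\kappa$ isolated neighbors.

Let $T^\circ$ consist of the isolated elements with at most $2\kappa$ crowded neighbors. There are at most $2\kappa\cdot b/16$ neighboring pairs of one crowded and one isolated element. Hence at most $b/16$ isolated elements are excluded, and $|T\setminus T^\circ|\le b/8$. Every $z\in T^\circ$ has at most $4\kappa$ neighbors, all at distance at least $1/\kappa$. Sorting $T$ around the circle gives $T^\circ$ and these neighbor sets in time $O(bL)$.

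*Step 2: Atoms and their moments.* For the analysis we decompose $R$ into *atoms*.

- Entries $(x,w)$ of $U$ and $(y,w')$ of $V$ together give an atom with index $x+y\bmod M$, weight $ww'$, cell $c(x)+c(y)\bmod q$, and offset $\delta(x)+\delta(y)$.
- An entry $(x,w)$ of $W$ gives an atom with index $x\bmod M$, weight $-w$, cell $c(x)$, and offset $\delta(x)$.

The atoms with index $z$ have total weight $R_z$. Each of them has offset in $[0,2)$, and its cell plus its offset equals $\theta(z)$ modulo $q$.

Let $D=257L$. For $c\in[q]$ and $0\le r\le D$, define
$$\mu_{c,r}=\sum_{\text{atoms in cell }c}\text{weight}\cdot\text{offset}^{\,r}.$$
We compute these numbers without listing the atoms. Let $\mu^U_{c,r}=\sum w\,\delta(x)^r$, where the sum is over the entries $(x,w)$ of $U$ with $c(x)=c$. Define $\mu^V$ and $\mu^W$ in the same way. Split the entries of each list in each cell into groups of size at most $L$, using at most $s/L+3q$ groups overall. Lemma 4 then gives $\mu^U,\mu^V,\mu^W$ accurately in time $O(s\log^2L+qL\log L)$.

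Put $\gamma_r=D^r/r!$, which lies in $[1,\exp(D)]$ for $r\le D$. By the binomial theorem,
$$\gamma_r\big(\mu_{c,r}+\mu^W_{c,r}\big)=\sum_{c'+c''\equiv c\ (\mathrm{mod}\ q)}\ \sum_{r'+r''=r}\big(\gamma_{r'}\mu^U_{c',r'}\big)\big(\gamma_{r''}\mu^V_{c'',r''}\big).$$
After Kronecker substitution, the right-hand side is one dense convolution of length $O(qL)$ with entries of magnitude $2^{O(L)}$. So we obtain all $\mu_{c,r}$ accurately in additional time $O(qL\log(qL))$. Either $q=8$, or $qL=O(b\log L)$ and $\log(qL)=O(L)$. In both cases Step 2 takes time $O(s\log^2L+bL\log L)$.

*Step 3: Filtering.* Fix $z\in T^\circ$. For an index $z'$ at distance less than $1$ from $z$, let $u_{z'}\in(-1,1)$ represent $\theta(z')-\theta(z)$. Define
$$g(u)=\Big(1-\frac{u^2}{9}\Big)^{128L}\prod_{z'\text{ neighbor of }z}\Big(1-\frac{u}{u_{z'}}\Big).$$
This polynomial has degree at most $D$. It satisfies $g(0)=1$, and $g(u_{z'})=0$ for every neighbor $z'$. For $|u|\le3$, each linear factor has absolute value at most $1+3\kappa\le4\kappa$. By (1) and $(8/9)^6<1/2$,
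$$|g(u)|\le(8/9)^{128L}\,2^{8L}\le2^{-13L}\qquad\text{for }1\le|u|\le3.\tag{2}$$

Consider the four cells $c(z)+d \bmod q$ with $d\in\{-2,-1,0,1\}$. Give an atom with offset $v$ in cell $c(z)+d$ the coordinate $u=d+v-\delta(z)\in(-3,3)$. Since $q\ge8$, the distance between its index and $z$ is $|u|$. Let
$$\Sigma=\sum_{\text{atoms in these four cells}}\text{weight}\cdot g(u).$$

If an index $z'$ is at distance less than $1$ from $z$, then $\theta(z')$ lies in the arc $(c(z)-1,c(z)+2)$. As offsets lie in $[0,2)$, *all* atoms with index $z'$ belong to the four cells, and all have coordinate $u_{z'}$. Together they contribute $R_{z'}\,g(u_{z'})$ to $\Sigma$. For $z'=z$ this is $R_z$. For $z'\ne z$ it is zero, because either $z'$ is a neighbor, or $z'\notin T$ and $R_{z'}=0$.

The remaining atoms have $1\le|u|<3$, and their total absolute weight is at most $2^{2L}+2^L$. By (2),
$$|\Sigma-R_z|\le2^{-10L}.$$

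To compute $\Sigma$, expand $g(d+v-\delta(z))=\sum_rg_{d,r}v^r$ for each $d$. Then
$$\Sigma=\sum_{d,r}g_{d,r}\,\mu_{c(z)+d,\,r}.$$
As polynomials in $v$, the $128L$ equal quadratic factors have norm at most $3$, and the at most $4\kappa$ linear factors have norm at most $1+4\kappa\le2L$. The product of these bounds is $2^{O(L)}$. Lemma 3 therefore gives the $g_{d,r}$, and hence $\Sigma$, accurately in time $O(L\log L+\kappa\log^2L)=O(L\log L)$. Summing over $z\in T^\circ$ completes the proof. ∎

*Proof of Theorem 2.* We may assume $T\subseteq[2n-1]$. Maintain a list $W$ of recovered entries, initially empty. While $T\ne\emptyset$, apply Lemma 6 with $M=2^L$, $U=A$ and $V=B$. Round the values on $T^\circ$ to the nearest integers, append them to $W$, and delete $T^\circ$ from $T$.

The recovered values are exact, so $A\star B-W$ stays supported on $T$ and $\|W\|_1\le2^L$. Each round shrinks $T$ by a factor of at least $8$. Thus there are $O(L)$ rounds, and the sizes of the candidate sets sum to $O(s)$. The total time is $O(sL\log^2L)$. ∎

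### 3.2 Finding a Good Multiplier

We now prove Lemma 5. Let $J=4L$ and $N=2^J$. After multiplying all elements of $T$ by $N/M$, we may work modulo $N$ instead of $M$. Call an ordered pair of distinct $z,z'\in T$ *$\rho$-close* if $a(z-z')$ is at distance less than $\rho$ from a multiple of $N$. Our goal is to have at most $8b^2/m$ pairs that are $(N/m)$-close.

Define
$$\sigma=\frac{N}{2Jm},\qquad\rho_i=\frac Nm+2(J-i)\sigma\quad(1\le i\le J).$$
Then $\sigma\ge1$ is a power of two, it divides every $\rho_i$, and $\rho_i+\sigma<2N/m\le N/2$. For odd $u\in[2^i]$, let $E_i(u,\rho)$ be the expected number of $\rho$-close pairs when $a\in[N]$ is uniform subject to $a\equiv u\pmod{2^i}$.

**Lemma 7 (Estimating Collisions).** *Given $2\le i\le J$ and an odd $u\in[2^i]$, one can compute in time $O(b\log L)$ a number $\Psi_i(u)$ with*
$$E_i(u,\rho_i)\le\Psi_i(u)\le E_i(u,\rho_{i-1}).$$

*Proof.* Write $a=u+2^ia'$ with $a'$ uniform in $[2^{J-i}]$. Let $\tau=\rho_i+\sigma$, and set
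$$p(z)=N+\sigma\lfloor uz/\sigma\rfloor,\qquad I(z)=[\,p(z)-\tau,\ p(z)+\tau\,)\cap\mathbb Z.$$
Call $(z,z')\in T^2$ *flagged* if $p(z)+2^ia'(z-z')$ is congruent modulo $N$ to an element of $I(z')$.

The number $p(z)-p(z')+2^ia'(z-z')$ differs from $a(z-z')$ by less than $\sigma$. So every $\rho_i$-close pair is flagged. Conversely, every flagged pair of distinct elements is $(\tau+\sigma)$-close, and $\tau+\sigma=\rho_{i-1}$. The $b$ diagonal pairs are always flagged. We may therefore define $\Psi_i(u)$ as the expected number of flagged pairs minus $b$. It remains to compute this expectation.

*Reduction to common prefixes.* Number bits from the least significant one, starting at $0$. For a pair $(z,z')$, let $g$ be the first position below $J$ at which $2^iz$ and $2^iz'$ differ, or $g=J$ if there is none. Then $2^ia'(z-z')\bmod N$ is uniform over the multiples of $2^g$. Since $|I(z')|<N$, the pair is flagged with probability
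$$2^{g-J}\cdot\big|\{x\in I(z'):x\equiv p(z)\ (\mathrm{mod}\ 2^g)\}\big|.\tag{3}$$

Partition $I(z')$ into its maximal *dyadic blocks*, that is, intervals $[y,y+2^k)$ with $2^k\mid y$. There are at most two blocks of each length. The lengths satisfy $\sigma\le2^k\le2\tau\le8J\sigma$, so only $O(\log L)$ values of $k$ occur. A block contributes $2^{\max\{g,k\}-J}$ to (3) if $y$ and $p(z)$ agree in all bit positions $r$ with $k\le r<g$. Otherwise it contributes zero.

Let $\mathrm{key}_k(z,y)$ be the following string of length $2J$. For $r=0,\dots,J-1$ in turn, write bit $r$ of $2^iz$, followed by bit $r$ of $y$ if $r\ge k$ and by $0$ if $r<k$. Let $\lambda$ be the length of the longest common prefix of $\mathrm{key}_k(z,p(z))$ and $\mathrm{key}_k(z',y)$. If the agreement condition holds, then $\lambda=2g$. Otherwise $\lambda$ is odd. For fixed $k$, the contribution of the block is thus a function of $\lambda$ alone.

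*Summation.* Fix $k$. There are $b$ *point keys* $\mathrm{key}_k(z,p(z))$ and at most $2b$ *block keys* $\mathrm{key}_k(z',y)$. Suppose that they are sorted. The common prefix length of two consecutive keys takes constant time to compute, so a stack scan builds their compacted trie in time $O(b)$. A bottom-up traversal counts, at each node, the point–block pairs whose lowest common ancestor is that node. This gives the total contribution for $k$ in time $O(b)$.

*Sorting.* It suffices to sort once. For the smallest $k$, build and sort the three lists
$$\mathrm{key}_k(z,p(z)),\qquad\mathrm{key}_k(z,p(z)-\tau-1),\qquad\mathrm{key}_k(z,p(z)+\tau)\qquad(z\in T),$$
storing $z$ with each key. This takes time $O(b\log L)$, because $b\le2^L$. Passing from $k$ to $k+1$ clears one fixed position in every key. To restore the order in time $O(b)$, split each list by the old value of that bit and merge the two parts.

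The first list holds the point keys. For the block keys, observe that a dyadic block inside $I(z)$ is maximal exactly when its dyadic sibling contains $p(z)-\tau-1$ or $p(z)+\tau$. So the block keys arise from copies of the other two lists by flipping bit $k$ of the second argument and keeping the blocks that lie in $I(z)$. Splitting and merging again sorts them in time $O(b)$.

Over all $k$, the time is $O(b\log L)$. ∎

*Proof of Lemma 5.* Let $2^v$ be the largest power of two dividing $z-z'\ne0$. For a uniform odd $a$, the residue $a(z-z')\bmod N$ is uniform over the $N/2^{v+1}$ odd multiples of $2^v$. At most $2\rho/2^v$ such multiples lie in $(-\rho,\rho)$. Hence a pair is $\rho$-close with probability at most $4\rho/N$, and
$$E_1(1,\rho_1)\le8b^2/m.$$

Set $u_1=1$. For $i=2,\dots,J$, choose $u_i\in\{u_{i-1},u_{i-1}+2^{i-1}\}$ to minimize $\Psi_i$. By Lemma 7,
$$E_i(u_i,\rho_i)\le\Psi_i(u_i)\le\frac{E_i(u_{i-1},\rho_{i-1})+E_i(u_{i-1}+2^{i-1},\rho_{i-1})}{2}=E_{i-1}(u_{i-1},\rho_{i-1}).$$
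For $a=u_J$, the number of $(N/m)$-close pairs is therefore $E_J(u_J,\rho_J)\le8b^2/m$. The $O(L)$ applications of Lemma 7 take time $O(bL\log L)$. ∎

### 3.3 Recursively Computing the Support

From now on $A$ and $B$ are nonnegative. Let $C=A\star B$ and $S=\operatorname{supp}(C)\subseteq[2^L]$. The *class* of $z\in[2^j]$ at *level* $j$ is
$$S_j(z)=\{y\in S:y\equiv z\ (\mathrm{mod}\ 2^j)\}.$$
It *branches by level* $k$ if it contains two elements that are incongruent modulo $2^k$. For fixed $0\le j<k\le L$, put
$$X_z=\sum_{y\in S_j(z)}C_y,\qquad Y_z=\sum_{y\in S_j(z)}C_y\,e(y/2^k).$$
We call $X_z$ the *mass* of the class.

**Lemma 8 (Testing for Branching).** *Given $X_z$ and $Y_z$ up to error $2^{-5L}$, one can decide in time $O(L)$ whether $S_j(z)$ is empty, branches by level $k$, or neither. In the last case one also obtains the common residue of its elements modulo $2^k$.*

*Proof.* Rounding gives $X_z$ exactly. By nonnegativity, the class is empty if and only if $X_z=0$. Next,
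$$X_z^2-|Y_z|^2=\sum_{\substack{y,y'\in S_j(z)\\y<y'}}C_yC_{y'}\,\big|e(y/2^k)-e(y'/2^k)\big|^2.$$
This is zero if the class does not branch. Otherwise it is at least $16\cdot2^{-2L}$, since distinct $2^k$-th roots of unity are at least $4/2^k$ apart. As $|Y_z|\le2^L$, we know the left-hand side up to error $2^{-3L}$, which distinguishes the two cases.

If the class is nonempty and does not branch, then $Y_z/X_z=e(y/2^k)$ for the desired $y\in[2^k]$. We find $y$ by binary search. Suppose we know that $y\in[y_0,y_0+2^{r+1})$, where $r<k$. Then $y\ge y_0+2^r$ if and only if
$$\frac{Y_z}{X_z}\cdot e\Big(-\frac{y_0+2^r-1/2}{2^k}\Big)$$
has positive imaginary part. This imaginary part has absolute value at least $2^{-L}$, so our precision suffices. Each step takes $O(1)$ multiplications by precomputed roots of unity. ∎

Algorithm 1 advances a candidate set $T$ from level $j$ to level $k$, where $k-j$ is a power of two. The list $K$ describes the classes that have been set aside. We call the arguments $(j,k,T,K)$ *valid* if:

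- $T\subseteq[2^j]$, and $K$ consists of exactly one pair $(y,w)$ for each nonempty class $S_j(z)$ with $z\notin T$;
- in each such pair, $w$ is the mass of the class, and all elements of the class are congruent to $y$ modulo $2^k$.

In particular, $(0,L,\{0\},\emptyset)$ is valid.

**Algorithm 1.** $\mathrm{Refine}(j,k,T,K)$

1. If $T=\emptyset$, return $\emptyset$.
2. Apply Lemma 6 twice to obtain $T^\circ$ and approximations of $X_z,Y_z$ for all $z\in T^\circ$.
3. Set $T_1\gets T\setminus T^\circ$ and $K^+\gets\emptyset$.
4. For each $z\in T^\circ$, apply Lemma 8.
   - If $S_j(z)$ branches by level $k$, add $z$ to $T_1$.
   - If it is nonempty with common residue $y\in[2^k]$, tabulate $y$ and add $(y,X_z)$ to $K^+$.
5. If $k=j+1$, set $T_3\gets\{z,\,z+2^j:z\in T_1\}$. Otherwise let $h=(j+k)/2$ and compute
   - $T_2\gets\mathrm{Refine}(j,h,T_1,K\cup K^+)$,
   - $T_3\gets\mathrm{Refine}(h,k,T_2,K\cup K^+)$.
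6. Return $T'=T_3\cup\{y:(y,w)\in K^+\}$.

We tabulate all indices in $\operatorname{supp}(A)\cup\operatorname{supp}(B)$ once, before the first call.

**Lemma 9 (Correctness of Algorithm 1).** *On valid arguments, Algorithm 1 makes only valid recursive calls and returns a set $T'\subseteq[2^k]$ such that:*

1. *every element of $T'$ reduces modulo $2^j$ to an element of $T$;*
2. *if $y\in S$ and $y\bmod2^j\in T$, then $y\bmod2^k\in T'$.*

*Excluding recursive calls, it takes time $O(t\log^2L+|T|L\log L)$.*

*Proof.* We first justify Line 2. Let $\chi(x)$ be either $1$ or $e(x/2^k)$. Take $M=2^j$ and the lists
$$U=\{(x,A_x\chi(x))\}_{x\in\operatorname{supp}(A)},\quad V=\{(x,B_x\chi(x))\}_{x\in\operatorname{supp}(B)},\quad W=\{(y,w\chi(y))\}_{(y,w)\in K}.$$
Each list has at most $t$ entries and total absolute value at most $2^L$, and all required values of $\chi$ are tabulated. Since $\chi(x+y)=\chi(x)\chi(y)$, the entry $(U\star_MV)_z$ equals $X_z$ or $Y_z$, respectively. By validity, $W$ cancels these entries outside $T$ and vanishes on $T$. So Lemma 6 applies, and it returns the same $T^\circ$ both times. The time bound follows from Lemmas 6 and 8.

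For the remaining claims we use induction on $k-j$. Each nonempty class with residue in $T\setminus T_1$ is correctly recorded in $K^+$. Hence $(j,k,T_1,K\cup K^+)$ is valid. If $k=j+1$, both properties are immediate.

Otherwise the first recursive call is valid, because $h\le k$. By induction, a nonempty level-$h$ class has its residue in $T_2$ if and only if the level-$j$ class containing it has its residue in $T_1$. The other nonempty level-$j$ classes do not branch by level $k$, so they are also level-$h$ classes. These are exactly the classes recorded in $K\cup K^+$. Thus the second call is valid too. The guarantees of the two calls give both properties for the classes in $T_1$, and Line 6 covers those in $T\setminus T_1$. ∎

The set $T_1$ may contain empty classes on which the query failed, and these double in Line 5. The next lemma shows that they do not accumulate.

**Lemma 10 (Number of Candidates).** *The call $\mathrm{Refine}(0,L,\{0\},\emptyset)$ returns at most $4t$ elements. At each recursion depth, the input sets $T$ have total size at most $12t$.*

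*Proof.* Let $t_j$ be the number of nonempty classes at level $j$, so that $1=t_0\le\dots\le t_L=t$. Consider a call and write $\ell=k-j$ and $\beta=t_k-t_j$. At most $\beta$ level-$j$ classes branch by level $k$. Therefore
$$|T_1|\le|T|/8+\beta.\tag{4}$$
We claim that
$$|T'|-|T|\le\frac{|T|}{8\ell}+\Big(4-\frac3\ell\Big)\beta.\tag{5}$$
Since $|T|\ge|T_1|+|K^+|$, the left-hand side is at most $|T_3|-|T_1|$. For $\ell=1$ this equals $|T_1|$, and (5) follows from (4).

For $\ell\ge2$, put $\varepsilon=1/(4\ell)$ and $c=4-6/\ell$. By induction,
$$|T_2|\le(1+\varepsilon)|T_1|+c\,(t_h-t_j),\qquad|T_3|\le(1+\varepsilon)|T_2|+c\,(t_k-t_h).$$
Combining these bounds with (4) gives
$$|T_3|-|T_1|\le3\varepsilon|T_1|+(c+4\varepsilon)\beta\le\frac{3\varepsilon}{8}|T|+(c+7\varepsilon)\beta,$$
which implies (5). At the root, (5) gives $|T'|\le1+\frac18+4(t-1)\le4t$.

The two children of a call have total input size
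$$|T_1|+|T_2|\le3|T_1|+4\beta\le\tfrac38|T|+7\beta.$$
At any fixed depth, the values $\beta$ sum to at most $t$ by telescoping. So the total input size $b_d$ at depth $d$ satisfies $b_0=1$ and $b_{d+1}\le\frac38b_d+7t$. It follows that $b_d\le12t$ for all $d$. ∎

*Proof of Theorem 1.* The precomputation and initial tabulation take time $O(L\log L+tL)$. Run $\mathrm{Refine}(0,L,\{0\},\emptyset)$. There are fewer than $2L$ calls, spread over $\log L+1$ depths. By Lemma 10, their input sets have total size $O(t\log L)$. By Lemma 9, the total time is
$$O\big(L\cdot t\log^2L+t\log L\cdot L\log L\big)=O(tL\log^2L).$$
The output contains $S$ by Lemma 9 and has size at most $4t$ by Lemma 10. Theorem 2 now recovers $A\star B$ in time $O(tL\log^2L)$. Since $L=O(\log(n\Delta))$, the theorem follows. ∎

## References

- [AD96] C. Anderson and M. D. Dahleh. Rapid computation of the discrete Fourier transform. *SIAM J. Sci. Comput.*, 1996.
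- [AKP07] A. Amir, O. Kapah and E. Porat. Deterministic length reduction: Fast convolution in sparse data and applications. *CPM*, 2007.
- [BFN21] K. Bringmann, N. Fischer and V. Nakos. Sparse nonnegative convolution is equivalent to dense nonnegative convolution. *STOC*, 2021.
- [BFN22] K. Bringmann, N. Fischer and V. Nakos. Deterministic and Las Vegas algorithms for sparse nonnegative convolution. *SODA*, 2022. arXiv:2107.07625.
- [BN21] K. Bringmann and V. Nakos. Fast $n$-fold Boolean convolution via additive combinatorics. *ICALP*, 2021.
- [CH02] R. Cole and R. Hariharan. Verifying candidate matches in sparse and wildcard matching. *STOC*, 2002.
- [CL15] T. M. Chan and M. Lewenstein. Clustered integer 3SUM via additive combinatorics. *STOC*, 2015.
- [DHKP97] M. Dietzfelbinger, T. Hagerup, J. Katajainen and M. Penttonen. A reliable randomized algorithm for the closest-pair problem. *J. Algorithms*, 1997.
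- [DR93] A. Dutt and V. Rokhlin. Fast Fourier transforms for nonequispaced data. *SIAM J. Sci. Comput.*, 1993.
- [FW93] M. L. Fredman and D. E. Willard. Surpassing the information theoretic bound with fusion trees. *J. Comput. Syst. Sci.*, 1993.
- [Han04] Y. Han. Deterministic sorting in $O(n\log\log n)$ time and linear space. *J. Algorithms*, 2004.
- [HIKP12] H. Hassanieh, P. Indyk, D. Katabi and E. Price. Nearly optimal sparse Fourier transform. *STOC*, 2012.
- [JM26] C. Jin and X. Mao. Subset Sum in almost-linear time. arXiv:2610.20742, 2026.
- [JX24] C. Jin and Y. Xu. Shaving logs via large sieve inequality: Faster algorithms for sparse convolution and more. *STOC*, 2024. arXiv:2403.20326.
- [KL88] E. Kaltofen and Y. N. Lakshman. Improved sparse multivariate polynomial interpolation algorithms. *ISSAC*, 1988.
- [Knu97] D. E. Knuth. *The Art of Computer Programming*, Vol. 2, 3rd edition, 1997.
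- [Nak20] V. Nakos. Nearly optimal sparse polynomial multiplication. *IEEE Trans. Inf. Theory*, 2020.
- [OAI26] OpenAI. An explicit power saving for the exact discrete Fourier transform. Preprint, github.com/openai/math, 2026.
- [Ram96] R. Raman. Priority queues: Small, monotone and trans-dichotomous. *ESA*, 1996.
- [Ruž09] M. Ružić. Making deterministic signatures quickly. *ACM Trans. Algorithms*, 2009.
- [Vau26] T. Vaughn. A simple Las Vegas algorithm for sparse nonnegative convolution. arXiv:2608.16123, 2026.
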